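\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb, bm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\lot}{\mathrm{l.o.t.}}
\newcommand{\adr}{\mathrm{ad}_{\mathrm{r}}}
\newcommand{\uq}{\mathbf{U}}
\newcommand{\uqb}{\mathbf{B}}
\newcommand{\Tb}{\mathsf{T}_\bullet}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}

\begin{document}
\title[Rigidity of Zonal Spherical Functions]{Rigidity of Zonal Spherical
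Functions of Quantum Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33D80; Secondary 33D52, 17B37}
\keywords{Quantum symmetric pair, zonal spherical function,
Macdonald--Koornwinder polynomial, $q$-difference operator}

\begin{abstract}
We give a short proof of the theorem of Letzter and Schl\"osser that the zonal
spherical functions of a quantum symmetric pair of finite type restrict to
symmetric Macdonald--Koornwinder polynomials. It rests on a uniqueness
statement: a Weyl-invariant triangular family of joint eigenfunctions is
determined by its eigenvalues and by its coefficients along the simple roots.
Non-standard parameters and non-reduced restricted root systems are included,
and no radial part has to be computed in higher rank.
\end{abstract}

\maketitle

\section{Introduction}
The zonal spherical functions (ZSF) of a quantum symmetric pair (QSP) are
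Macdonald--Koornwinder polynomials. After case-by-case work, including
\cite{Koo93, DN98, Sug99}, this was proved by Letzter \cite{Le04} for standard
parameters and reduced restricted root systems. Schl\"osser
\cite[Theorem~7.2]{Sch26} removed both restrictions, leaving only the rank-1 type
$\mathsf{FII}$, which Han \cite{Han26} has since settled. The aim of this paper is
a simpler proof of the general result (Theorem~\ref{thm-zsf}).

Letzter and Schl\"osser compute a radial part and recognise it as a Macdonald
operator. For this they need an element of the centraliser of the coideal
subalgebra whose radial part has small order; \cite{Sch26} takes it from the
Harish-Chandra surjectivity theorem of \cite{Le08}. They also need its leading
coefficient. That comes from a power series, which is constructed from Verma
modules over an associated graded algebra and then factorised over the positive
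roots.

We use none of these steps and compare the polynomials directly. Both families
have the shape $e^\lambda+\lot$, both are Weyl-invariant, and both diagonalise
difference operators with the same eigenvalues. Let $\delta(\lambda)$ be the
difference of their coefficients of $e^{\lambda-\sigma}$, for the first $\sigma$
at which they disagree. The eigenvalue equations force $\delta$ to depend only on
$\lambda\cdot\sigma$, while Weyl invariance forces it to vanish on a wall of the
chamber. So $\sigma$ is a multiple of a simple root (Theorem~\ref{thm-rigidity}),
and only rank 1 remains to be checked. The difference operators merely have to
exist, and those coming from the centre of the quantum group suffice in every
type.

Besides basic facts on root systems and quantum groups, we quote the
classification of spherical modules, the standard central elements, and the
commuting Macdonald operators. Like \cite{Sch26}, we take the rank-1 cases without
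parameters from the literature. The two rank-1 cases with parameters are proved
here, because our result for $\mathsf{AIV}_n$ corrects an exponent in \cite{Sch26}
(Remark~\ref{rem-comparison}).

To our knowledge Theorem~\ref{thm-rigidity} is new. It is modelled on the study of
the poles in Harish-Chandra's recursion (see \cite{HS94}) and on the use of Newton
polytopes in \cite{Cha02}. Proposition~\ref{prop-radial} is a version of results
in \cite[\S3]{Le04} and \cite[\S4]{MS25}, for which we give a direct proof. The
degeneration in Lemma~\ref{lem-macdonald-edge} is the rank reduction of
\cite{LS08}.

\subsection{Structure}
Section~\ref{sec-general} fixes notation. In Section~\ref{sec-rigidity} we prove
the uniqueness theorem. The next three sections supply its hypotheses for the ZSF:
the difference equations in Section~\ref{sec-centre}, the passage to rank 1 in
Section~\ref{sec-reduction}, and the rank-1 functions in Section~\ref{sec-rank1}.
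In Section~\ref{sec-macdonald} we do the same for the Macdonald--Koornwinder
polynomials and deduce the main theorem.

\section{General Definitions and Notations}\label{sec-general}
\subsection{Root System}
Let $R$ be a reduced finite root system with simple roots $\alpha_i$ ($i\in I$),
Weyl group $W$, root lattice $Q$, weight lattice $X$, dominant weights $X^+$, and
half-sum of positive roots $\rho$. Fix a $W$-invariant inner product on
$X\otimes\Q$ with $|\alpha_i|^2\in2\Z$.

Let $(I_\bullet,\tau)$ be an admissible pair \cite{Kol14}, i.e.\ a Satake diagram
with black nodes $I_\bullet$ and white nodes $I_\circ:=I\setminus I_\bullet$. Let
$w_\bullet$ be the longest element for $I_\bullet$, and put
\[
  \Theta:=-w_\bullet\tau,\qquad \tilde\nu:=\tfrac12(\nu-\Theta\nu),\qquad
  \tilde X:=\{\tilde\nu\mid\nu\in X\},\qquad \fa:=\tilde X\otimes\Q .
\]
The nonzero $\tilde\alpha$ ($\alpha\in R$) form the restricted root system
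$\Sigma$. It has simple roots $\tilde\alpha_i$ ($i\in I_\circ$), simple
reflections $r_i$, and Weyl group $W_\Sigma$. We assume that $\Sigma$ is
irreducible, and write $\eta\le\lambda$ if $\lambda-\eta\in\N_0\Sigma^+$. Put
\[
  m_\beta(\lambda):=\frac{\lambda\cdot\beta}{|\beta|^2},\qquad
  \Lambda:=\{\lambda\in\fa\mid m_\beta(\lambda)\in\Z\text{ for all }\beta\in\Sigma\},
  \qquad \Lambda^+:=\Lambda\cap X^+ .
\]
The lattice $\Lambda$ is called $2L$ in \cite{Sch26}.

For $i\in I_\circ$, the \emph{rank-1 subdiagram} $I[i]$ consists of the components
of $I_\bullet\cup\{i,\tau(i)\}$ that contain a white node. Let
$\beta_i:=2\tilde\alpha_i$ if this lies in $\Sigma$, and $\beta_i:=\tilde\alpha_i$
otherwise. The $\beta_i$ are the simple roots of the reduced root system
$\Phi:=\bigcup_iW_\Sigma\beta_i$. Let $\mathcal S$ be the set of $i$ with
$\Theta\alpha_i=-\alpha_i$ such that $\alpha_i\cdot\alpha_j^\vee$ is even whenever
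$\Theta\alpha_j=-\alpha_j$. We call $i$ \emph{special} if $i\in\mathcal S$ or
$\beta_i=2\tilde\alpha_i$.

We use three classical facts (see \cite{Ara62} and the tables in
\cite[\S7]{Le03}).
\begin{enumerate}
\item[(R1)] Each element of $W_\Sigma$ is the restriction of an element of $W$
that commutes with $\Theta$ and fixes $\rho-\tilde\rho$, the half-sum of the
positive black roots.
\item[(R2)] $2\tilde X\subset\Lambda\subset X$.
\item[(R3)] If $i$ is special, then $\Phi$ has type $\mathsf C_r$ ($r\ge1$) and
$\beta_i$ is its long simple root.
\end{enumerate}

\subsection{Quantum Symmetric Pairs}
Let $k:=\overline{\mathbb C(q)}$, fix compatible rational powers of $q$, and put
$q_\beta:=q^{|\beta|^2/2}$. Let $\uq$ be the quantum group with generators
$E_i,F_i$ ($i\in I$) and $K_\nu$ ($\nu\in X\otimes\Q$), where $K_\nu$ acts on
weight $\eta$ by $q^{\nu\cdot\eta}$ and
\[
  \Delta(E_i)=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad
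  \Delta(F_i)=F_i\otimes K_{-\alpha_i}+1\otimes F_i .
\]
The adjoint actions are $\ad(x)y=x_{(1)}yS(x_{(2)})$ and
$\adr(x)y=S(x_{(1)})yx_{(2)}$. We write $L(\lambda)$ for the simple module of
highest weight $\lambda\in X^+$, and $\Tb$ for Lusztig's operator
$T''_{w_\bullet,1}$ on $\uq$ and on these modules \cite{Lus10}.

Let $\bm c\in(k^\times)^{I_\circ}$ and $\bm s\in k^{I_\circ}$, where
$\bm c_i=\bm c_{\tau(i)}$ if $\alpha_i\cdot\Theta\alpha_i=0$, and $\bm s_i=0$ if
$i\notin\mathcal S$. The algebra $\uqb=\uqb_{\bm c,\bm s}$ is generated by
$E_j,F_j$ ($j\in I_\bullet$), the $K_\nu$ with $\tilde\nu=0$, and
\[
  B_i:=F_i+\bm c_i\theta_i+\bm s_iK_{-\alpha_i},\qquad
  \theta_i:=\Tb(E_{\tau(i)})K_{-\alpha_i}\qquad(i\in I_\circ).
\]
It satisfies $\Delta(\uqb)\subset\uqb\otimes\uq$ \cite{Kol14}. We fix a second
such algebra $\uqb'=\uqb_{\bm d,\bm t}$.

\subsection{Spherical Functions}
A \emph{ZSF} is a matrix element $\phi$ of a finite-dimensional module with
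$\phi(b'xb)=\epsilon(b')\phi(x)\epsilon(b)$ for $b'\in\uqb'$, $x\in\uq$,
$b\in\uqb$. The ZSF form a ring. Each is a sum of \emph{elementary} ones
$x\mapsto f(xv)$, where $v\in L(\lambda)$ is $\uqb$-invariant and
$f\in L(\lambda)^*$ is $\uqb'$-invariant. The \emph{shifted restriction} of any
matrix element $\phi\colon x\mapsto f(xv)$ is
\[
  \Res(\phi):=\sum_\eta q^{-\rho\cdot\eta}f(v_\eta)e^\eta ,
\]
where the $v_\eta$ are the weight components of $v$. If $e^\eta$ is read as the
function $h\mapsto q^{h\cdot\eta}$, this is $h\mapsto\phi(K_{h-\rho})$. In
particular, $\Res$ is multiplicative.

\begin{proposition}[{\cite[Theorem~3.4, Lemma~4.1]{Le03}}]\label{prop-ch}
The space of elementary ZSF of $L(\lambda)$ is one-dimensional if
$\lambda\in\Lambda^+$, and zero otherwise. For a nonzero element $\phi$ of it,
$e^\lambda$ occurs in $\Res(\phi)$.
\end{proposition}

(Letzter's left coideals are the images of ours under the antipode.) We let
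$\phi_\lambda$ be the elementary ZSF for which $e^\lambda$ has coefficient 1 in
$\varphi_\lambda:=\Res(\phi_\lambda)$. Invariant vectors and forms are supported
in weights lying in $\fa$, so all exponents of $\varphi_\lambda$ are $\le\lambda$.

Let $\xi\colon Q\to k^\times$ be a character that is trivial on the black roots.
Conjugating $\uqb'$ by the corresponding torus element replaces
$(\bm d_i,\bm t_i)$ with
$(\xi(\alpha_i+\alpha_{\tau(i)})\bm d_i,\xi(\alpha_i)\bm t_i)$, and multiplies the
coefficient of $e^{\lambda-\eta}$ in $\varphi_\lambda$ by $\xi(\eta)$. Conjugating
both algebras leaves $\varphi_\lambda$ unchanged. Up to this rescaling of the
variables we can therefore assume, as we do from now on, that
\begin{equation}\label{eq-matched}
  \bm c_i\bm c_{\tau(i)}=\bm d_i\bm d_{\tau(i)}\ \text{ if $I[i]$ has type }
  \mathsf{AIV},\qquad \bm c_i=\bm d_i\ \text{ otherwise.}
\end{equation}

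\begin{remark}
Our assumptions on $X$ and $\Sigma$ lose nothing. For an arbitrary root datum,
$L(\lambda)$ stays simple over the semisimple part of $\uq$, so
$e^{-\lambda}\varphi_\lambda$ only depends on the image of $\lambda$ in the weight
lattice. It also factorises over the irreducible components of the Satake diagram.
The Macdonald--Koornwinder polynomials have the same two properties.
\end{remark}

\subsection{Difference Operators}
Let $\K$ be the field of fractions of $k[\tilde X]$, and put
$T_\nu e^\eta:=q^{\nu\cdot\eta}e^\eta$. A \emph{difference operator} is a finite
sum $D=\sum_{\nu\in\tilde X}a_\nu T_\nu$ with $a_\nu\in\K$. Its \emph{shifts} are
the $\nu$ with $a_\nu\ne0$. The operators with constant coefficients form a
Laurent polynomial ring $\mathcal T$. We view $r\in\mathcal T$ as a function on
$\fa$ via $re^\lambda=r(\lambda)e^\lambda$. By linear independence of characters,
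$r$ is determined by its values on $\Lambda^+$.

For $\mu\in X^+$ define
\[
  \gamma_\mu:=\sum_{\nu\in X}\dim L(\mu)_\nu\,q^{2\nu\cdot\rho}\,T_{2\tilde\nu}
  \in\mathcal T .
\]
Thus $\gamma_\mu(\lambda)$ is the character of $L(\mu)$ evaluated at
$q^{2(\lambda+\rho)}$. No terms cancel in this sum, so by (R1) every element of
$2W_\Sigma\tilde\mu$ is a shift of $\gamma_\mu$.

\section{Rigidity}\label{sec-rigidity}
\begin{definition}\label{def-admissible}
A family $(\psi_\lambda)_{\lambda\in\Lambda^+}$ in $k[\tilde X]$ is
\emph{admissible} if
\begin{enumerate}
\item[(i)] $\psi_\lambda\in e^\lambda+\sum_{\eta<\lambda}ke^\eta$;
\item[(ii)] $\psi_\lambda$ is $W_\Sigma$-invariant;
\item[(iii)] for every $\mu\in X^+$ there is a difference operator $D_\mu$ with
shifts $\le2\tilde\mu$ such that
$D_\mu\psi_\lambda=\gamma_\mu(\lambda)\psi_\lambda$ for all $\lambda$.
\end{enumerate}
The \emph{$i$-th edge} of $\psi_\lambda$ is the sum of its terms with exponent in
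$\lambda+\Q\tilde\alpha_i$.
\end{definition}

Write the elements of $\tilde X$ in the basis of simple restricted roots, and
order them first by height and then lexicographically. This total order refines
$\le$ and well-orders $\N_0\Sigma^+$. In this section, leading terms and $\lot$
refer to it. A nonzero element of $\K$ has a leading term, the quotient of those
of its numerator and denominator. Hence a nonzero difference operator $D$ has a
leading term $e^\eta r$ with $0\ne r\in\mathcal T$, and
\begin{equation}\label{eq-leading}
  D(ce^\lambda+\lot)=c\,r(\lambda)e^{\lambda+\eta}+\lot
  \qquad(c\in k,\ \lambda\in\tilde X).
\end{equation}

\begin{lemma}\label{lem-leading}
Let $(\psi_\lambda)$ be admissible.
\begin{enumerate}
\item[(i)] Suppose that $D\psi_\lambda=c(\lambda)e^{\lambda+\eta}+\lot$ for all
$\lambda\in\Lambda^+$, where $c$ is not identically zero. Then $D$ has leading
term $e^\eta r$ with $r|_{\Lambda^+}=c$. In particular, $D_\mu$ has leading term
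$\gamma_\mu$.
\item[(ii)] If $\nu$ is a shift of $D_\mu$ and $\xi\in\fa$, then
$\nu\cdot\xi\le\max_{w\in W_\Sigma}2w\tilde\mu\cdot\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) follows from \eqref{eq-leading}, since a nonzero $r\in\mathcal T$ does
not vanish on all of $\Lambda^+$. For the same reason, only the zero operator
annihilates every $\psi_\lambda$. Hence $wD_\mu w^{-1}=D_\mu$ for $w\in W_\Sigma$,
and so $w\nu\le2\tilde\mu$. If $w\xi$ is dominant, this gives
$\nu\cdot\xi=w\nu\cdot w\xi\le2\tilde\mu\cdot w\xi$.
\end{proof}

\begin{lemma}\label{lem-ideal}
Let $0\ne\sigma\in\tilde X$. The ideal of $\mathcal T$ generated by the elements
$\partial_\mu:=\gamma_\mu(\cdot-\sigma)-\gamma_\mu$ ($\mu\in X^+$) contains a
nonzero polynomial in $T_\sigma$.
\end{lemma}
\begin{proof}
By the Nullstellensatz it suffices to show that $t(\sigma)$ takes finitely many
values on the common zeros $t\in\Hom(\tilde X,k^\times)$ of the $\partial_\mu$.
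For such a $t$, define $\hat t\in\Hom(X,k^\times)$ by
$\hat t(\nu):=t(2\tilde\nu)q^{2\nu\cdot\rho}$. The characters of the $L(\mu)$
separate $W$-orbits, so there is $w\in W$ with
\[
  \hat t(w\nu-\nu)=q^{-2\nu\cdot\sigma}\qquad(\nu\in X).
\]
Thus $\sigma$ is orthogonal to the fixed space of $w$, i.e.\ it lies in the image
of $w-1$ on $X\otimes\Q$. Choose $\nu\in X$ and $m\ge1$, depending only on $w$,
with $w\nu-\nu=m\sigma$. Then $t(\sigma)^{2m}=q^{-2(\nu+m\rho)\cdot\sigma}$, and
the claim follows because $W$ is finite.
\end{proof}

\begin{theorem}\label{thm-rigidity}
Two admissible families with the same edges are equal.
\end{theorem}
\begin{proof}
Suppose that $(\psi_\lambda)\ne(\psi'_\lambda)$, with operators $D_\mu,D'_\mu$.
Let $\sigma\in\N_0\Sigma^+$ be least such that the coefficient $\delta(\lambda)$
of $e^{\lambda-\sigma}$ in $\psi_\lambda-\psi'_\lambda$ is nonzero for some
$\lambda$. As the edges agree, $\sigma$ involves at least two simple roots. The
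leading exponent of a nonzero invariant polynomial is dominant, so
\begin{equation}\label{eq-wall}
  \delta(\lambda)=0\quad\text{unless $\lambda-\sigma$ is dominant.}
\end{equation}

We first show that $\delta$ is rational. By \eqref{eq-leading} and
Lemma~\ref{lem-leading}(i),
\[
  (D'_\mu-D_\mu)\psi_\lambda
  =(D'_\mu-\gamma_\mu(\lambda))(\psi_\lambda-\psi'_\lambda)
  =\partial_\mu(\lambda)\delta(\lambda)e^{\lambda-\sigma}+\lot
\]
By the same lemma, $\partial_\mu\delta$ is the restriction to $\Lambda^+$ of some
$r_\mu\in\mathcal T$ whose shifts are shifts of $D_\mu$ or of $D'_\mu$. Take
$0\ne g=\sum_\mu g_\mu\partial_\mu\in k[T_\sigma]$ from Lemma~\ref{lem-ideal}, and
put $u:=\sum_\mu g_\mu r_\mu\in\mathcal T$. Then $u=g\delta$ on $\Lambda^+$, and
therefore
\begin{equation}\label{eq-cross}
  u\,\partial_\mu=g\,r_\mu\qquad(\mu\in X^+).
\end{equation}
Pick $\lambda$ with $\delta(\lambda)\ne0$. By \eqref{eq-wall}, $\lambda+\rho$ and
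$\lambda-\sigma+\rho$ are distinct and dominant, hence not $W$-conjugate. So
$\partial_\mu(\lambda)\ne0$ for some $\mu$. Then $r_\mu\ne0$, and \eqref{eq-cross}
gives $u\ne0$.

Next we show that $u(\lambda)$ only depends on $\lambda\cdot\sigma$. Let
$\xi\in\fa$ be orthogonal to $\sigma$. For $0\ne r\in\mathcal T$, let $\deg r$ be
the maximum of $\nu\cdot\xi$ over the shifts $\nu$ of $r$. This degree is additive
on products, and $\deg g=0$. Choose $\mu\in X^+$ with $w\tilde\mu\cdot\sigma\ne0$
for all $w\in W_\Sigma$. Then every $2w\tilde\mu$ is a shift of $\partial_\mu$, so
$\deg r_\mu\le\deg\partial_\mu$ by Lemma~\ref{lem-leading}(ii). Now
\eqref{eq-cross} gives $\deg u\le0$. The same holds for $-\xi$, so all shifts of
$u$ lie in $\Q\sigma$. Thus $u(\lambda)$ is a nonzero Laurent polynomial in a
fractional power of $q^{\lambda\cdot\sigma}$, and it vanishes for only finitely
many values of $\lambda\cdot\sigma$.

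Finally, choose $i$ with $\sigma\cdot\tilde\alpha_i>0$. By \eqref{eq-wall}, $u$
vanishes at every $\lambda\in\Lambda^+$ orthogonal to $\tilde\alpha_i$. Since
$\sigma$ involves a second simple root, $\lambda\cdot\sigma$ takes infinitely many
values on these $\lambda$. This is a contradiction.
\end{proof}

\section{Centre of \texorpdfstring{$\uq$}{U}}\label{sec-centre}
We now turn to the ZSF, beginning with their difference equations.

\begin{proposition}\label{prop-radial}
The family $(\varphi_\lambda)$ satisfies Definition~\ref{def-admissible}(iii).
\end{proposition}
\begin{proof}
Write $\phi_\lambda(x)=f^\lambda(xv^\lambda)$. For $x\in\uq$, let
$\mathcal R(x)\in\prod_{\lambda\in\Lambda^+}\K$ be the family of the functions
$h\mapsto f^\lambda(K_{h-\rho}xv^\lambda)$ on $\fa$. Difference operators act on
such families componentwise, and $\mathcal R(1)=(\varphi_\lambda)$. Moving the
generators of $\uqb'$ past $K_{h-\rho}$ and using the invariance of $f^\lambda$,
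we get
\begin{gather}
  \mathcal R(K_\nu x)=T_{\tilde\nu}\mathcal R(x),\qquad \mathcal R(F_jx)=0,
  \label{eq-black}\\
  \mathcal R(F_ix)=-\bm d_iq^{2\rho\cdot\tilde\alpha_i}e^{-2\tilde\alpha_i}
  \mathcal R(\theta_ix)
  +\bm t_iq^{\rho\cdot\alpha_i}e^{-\tilde\alpha_i}(1-T_{-\tilde\alpha_i})
  \mathcal R(x)\label{eq-white}
\end{gather}
for $\nu\in X$, $j\in I_\bullet$, and $i\in I_\circ$.

Consider words in the letters $F_i$, $G_i:=E_iK_{-\alpha_i}$ ($i\in I$), and
$K_\nu$ ($\nu\in Q$, $\tilde\nu\le0$). Give $F_i$ and $G_i$ degree 1 if $i$ is
white and degree 0 if $i$ is black, and let the degree of $K_\nu$ be the height of
$-\tilde\nu$. Let $\mathcal F_n$ be the span of the words of degree $\le n$, and
$\mathcal F_n^-$ the span of those among them that contain no $G_i$. For white
$i$, the elements $\Tb(E_{\tau(i)})$ and $\Tb^{-1}(F_i)$ are combinations of words
in the $E_j$, resp.\ the $F_j$, with one white letter. Hence
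$\theta_i\in\mathcal F_1$ and $\Tb^{-1}(F_i)\in\mathcal F_1^-$.

We first eliminate the $G_i$. Let $\mathcal J$ be the left ideal annihilating all
$v^\lambda$. It contains $G_j$ for black $j$. It is also $\Tb^{-1}$-stable,
because $v^\lambda$ is killed by the black $E_j,F_j$ and hence fixed by $\Tb$.
Applying $\Tb^{-1}$ to $B_i-\bm s_i\in\mathcal J$ gives
\[
  \Tb^{-1}(F_i)+\bm c_iG_{\tau(i)}+\bm s_i(K_{-\alpha_i}-1)\in\mathcal J ,
\]
so $G_i\in\mathcal F_1^-+\mathcal J$ for all white $i$. The relation
\[
  G_iF_j-q^{\alpha_i\cdot\alpha_j}F_jG_i\in\delta_{ij}\,k\,(1-K_{-2\alpha_i})
\]
moves a letter $G_i$ to the right without raising the degree. By induction on the
length of a word, $\mathcal F_n\subset\mathcal F_n^-+\mathcal J$, and so
$\mathcal R(\mathcal F_n)=\mathcal R(\mathcal F_n^-)$.

Let $\mathcal M$ be the $\K$-space of all $D\mathcal R(1)$, where $D$ has shifts
$\le0$. We show $\mathcal R(\mathcal F_n)\subset\mathcal M$ by induction, starting
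from $\mathcal F_{-1}=0$. Let $Y$ be the set of nonempty words $y$ in the $F_i$ of
degree $n$ with $\mathcal R(y)\ne0$. The weight of such a word lies in $\fa$, so it
is determined by the white letters, and $Y$ is finite. By \eqref{eq-black} and the
induction hypothesis,
\[
  \mathcal R(\mathcal F_n)=\mathcal R(\mathcal F_n^-)
  \subset\sum_{y\in Y}k\mathcal R(y)+\mathcal M .
\]
Each $y\in Y$ begins with a white letter $F_i$, so \eqref{eq-white} gives
$\mathcal R(y)\in e^{-2\tilde\alpha_i}\mathcal R(\mathcal F_n)+\mathcal M$. Modulo
$\mathcal M$, the column $(\mathcal R(y))_{y\in Y}$ is therefore annihilated by a
matrix $1-N$, where $N$ has entries in $\sum_ike^{-2\tilde\alpha_i}$. The
determinant of $1-N$ has constant term 1. Hence all $\mathcal R(y)$ lie in
$\mathcal M$, which completes the induction.

By \cite[\S7.1]{Jos95}, $\adr(\uq)K_{2\mu}$ contains a central element $c_\mu$
that acts on $L(\lambda)$ as
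$\sum_\nu\dim L(\mu)_\nu\,q^{2\nu\cdot(\lambda+\rho)}$. For a weight vector $x$ we
have $\adr(E_i)x\in kG_ix+kxG_i$ and $\adr(F_i)x\in kF_ix+kxF_i$. So
$c_\mu\in K_{2\mu}\mathcal F_n$ for some $n$, and
\[
  (\gamma_\mu(\lambda)\varphi_\lambda)_\lambda=\mathcal R(c_\mu)
  \in T_{2\tilde\mu}\mathcal M .\qedhere
\]
\end{proof}

\section{Rank-1 Reduction}\label{sec-reduction}
For $i\in I_\circ$ and $m\in\N_0$, write $\varphi^i_m$ for the function
$\varphi_{m\beta_i}$ of the diagram $I[i]$, with the parameters inherited from
$\uqb$ and $\uqb'$.

\begin{lemma}\label{lem-levi}
Let $\lambda\in\Lambda^+$ and $m:=m_{\beta_i}(\lambda)$. The $i$-th edge of
$\varphi_\lambda$ is $e^{\lambda-m\beta_i}\varphi^i_m$. Moreover,
$\varphi_\lambda$ is a linear combination of functions $e^\eta\varphi^i_l$ with
$\eta\cdot\beta_i=0$.
\end{lemma}
\begin{proof}
Decompose $L(\lambda)$ into simple modules $N$ over the Levi subalgebra generated
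by all $K_\nu$ and by $E_j,F_j$ ($j\in I[i]$). The component of $v^\lambda$ in $N$
and the restriction of $f^\lambda$ to $N$ are invariant under the respective
coideal subalgebras for $I[i]$. Also, $\rho$ and its analogue for $I[i]$ have the
same inner product with $\beta_i$. By Proposition~\ref{prop-ch} for $I[i]$, each
$N$ thus contributes a multiple of some $e^\eta\varphi^i_l$ to $\varphi_\lambda$,
where $\eta+l\beta_i$ is the highest weight of $N$ and $\eta\cdot\beta_i=0$. The
weights in $\lambda+\Q\tilde\alpha_i$ occur only in the summand of highest weight
$\lambda$.
\end{proof}

\section{Computation in Rank 1}\label{sec-rank1}
Fix $i\in I_\circ$, and put $\beta:=\beta_i$ and $z:=e^\beta$. According to the
type of $I[i]$, let $(a,b,c,d)$ be
\begin{equation}\label{eq-abcd}
\begin{cases}
  (u_1u_2^{-1}q_\beta,\ -u_1u_2q_\beta,\ u_1^{-1}u_2q_\beta,\
   -u_1^{-1}u_2^{-1}q_\beta)&\mathsf{AI}_1\\[1mm]
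  \Bigl(\frac{\bm c_i}{\bm d_i}q_\beta^n,\
   (-1)^{n-1}\frac{\bm c_i}{\bm d_{\tau(i)}}q_\beta,\
   \frac{\bm c_{\tau(i)}}{\bm d_{\tau(i)}}q_\beta^n,\
   (-1)^{n-1}\frac{\bm c_{\tau(i)}}{\bm d_i}q_\beta\Bigr)&\mathsf{AIV}_n\\[2mm]
  (q_\beta^{2n-1},\ -q_\beta^3,\ q_\beta^{2n-3},\ -q_\beta)&\mathsf{CII}_{n,1}\\[1mm]
  (q_\beta^{11},\ -q_\beta^7,\ q_\beta^5,\ -q_\beta)&\mathsf{FII}\\[1mm]
  (q^{\rho\cdot\beta},\ -q^{\rho\cdot\beta},\ q_\beta,\ -q_\beta)&\text{otherwise.}
\end{cases}
\end{equation}
The last line covers $\diag(\mathsf A_1)$, $\mathsf{AII}_3$, $\mathsf{BII}_n$, and
$\mathsf{DII}_n$. In the first line, $u_1,u_2\in k^\times$ are chosen with
\[
  \bm t_i=\sqrt{q_\beta\bm c_i}\,\{u_1\},\qquad
  \bm s_i=\sqrt{q_\beta\bm c_i}\,\{u_2\},\qquad
  \{u\}:=\frac{u-u^{-1}}{q_\beta-q_\beta^{-1}} .
\]
If $i$ is not special, the parameters are a permutation of the last line. In every
case $abcd=q_\beta^2q^{2\rho\cdot\beta}$. Put
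\[
  A_\beta(z):=q^{-\rho\cdot\beta}
  \frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-q_\beta^2z^2)} .
\]
The \emph{Askey--Wilson polynomial} $p^i_m$ is the monic polynomial of degree $m$
in $z+z^{-1}$ that is an eigenfunction of
\begin{equation}\label{eq-aw}
  A_\beta(z)(T_\beta-1)+A_\beta(z^{-1})(T_{-\beta}-1).
\end{equation}

\begin{proposition}\label{prop-rank1}
We have $\varphi^i_m=p^i_m$ for all $m\in\N_0$.
\end{proposition}

For the proof we may take $I=I[i]$.

\subsection{Cases without Parameters}
In the last three lines of \eqref{eq-abcd} we have $\uqb=\uqb'$ by
\eqref{eq-matched}, and Proposition~\ref{prop-rank1} is known. For the last line
it follows from \cite[Theorem~4.7]{Le04}, which shows that, up to an additive
constant, \eqref{eq-aw} is the radial part of a central element. For
$\mathsf{CII}_{n,1}$ it is due to Sugitani \cite{Sug99}. The translation of these
results to the present conventions is in
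\cite[Lemma~3.58 and \S5]{MS25}. For $\mathsf{FII}$ it is
\cite[Theorem~2.1]{Han26}; this diagram occurs in no larger one.

\subsection{Cases with Parameters}
Types $\mathsf{AI}_1$ and $\mathsf{AIV}_n$ go back to \cite{Koo93} and
\cite{DN98}. We identify their parameters by computing moments. The trace we use
is the pairing of character spherical functions from \cite{Mee25, MS25}, and
\eqref{eq-product} is also obtained in \cite[\S8.1]{Sch26}.

\begin{proof}[Proof of Proposition~\ref{prop-rank1} for $\mathsf{AI}_1$ and
$\mathsf{AIV}_n$]
Here $R$ has type $\mathsf A_n$, with $n=1$ for $\mathsf{AI}_1$, and $\beta$ is
its highest root. We may assume $q_\beta=q$. Let $V:=L(m\omega_1)$. We first
construct $v\in V$ and $f\in V^*$ on which $\uqb$ acts by the same character, and
likewise $v',f'$ for $\uqb'$, such that
\begin{equation}\label{eq-product}
  \Res(f'(\,\cdot\,v))=q^{-mn/2}e^{m\omega_1}(x(\uqb',\uqb)z^{-1};q^2)_m .
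\end{equation}
Here $x(\uqb',\uqb)$ is $-qu_1u_2$ for $n=1$, and $(-1)^{n-1}q\bm d_n/\bm c_1$ for
$n\ge2$.

For $n=1$, conjugate both algebras so that $\bm c_1=\bm d_1=q^{-1}$, and write
$B(s)$ for $B_1$ with $\bm s_1=s$. In the standard basis $e_\pm$ of
$L(\omega_1)$, the matrix of $B(\{u\})$ is symmetric, and $e_++ue_-$ is an
eigenvector with eigenvalue $\{qu\}$. Since
$\Delta(B(s))=B(s)\otimes K_{-\alpha_1}+1\otimes B(0)$, we can take
\[
  v=\bigotimes_{l=0}^{m-1}(e_++q^lu_2e_-),\qquad
  f=\bigotimes_{l=0}^{m-1}(e_+^*+q^lu_2e_-^*).
\]
The product of any two adjacent factors of $v$ lies in $L(2\omega_1)$, so
$v\in V\subset L(\omega_1)^{\otimes m}$. Formula \eqref{eq-product} is immediate.

For $n\ge2$, the module $V$ has a basis $w_{\bm a}$ ($\bm a\in\N_0^{n+1}$,
$\sum_ja_j=m$) with
$E_jw_{\bm a}=[a_{j+1}]w_{\bm a+\varepsilon_j-\varepsilon_{j+1}}$ and
$F_jw_{\bm a}=[a_j]w_{\bm a-\varepsilon_j+\varepsilon_{j+1}}$, where
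$[l]:=\{q^l\}$. Let $w_j$, $y_j$, $\bar y_j$ be the basis vectors for
\[
  (m-j,0,\dots,0,j),\quad(m-j-1,1,0,\dots,0,j),\quad(m-j-1,0,\dots,0,1,j).
\]
We have $\Tb(E_n)=\ad(E_2\cdots E_{n-1})E_n$ and
$\Tb(E_1)=\ad(E_{n-1}\cdots E_2)E_1$. Hence $B_nw_j=0$, $w_j^*B_1=0$, and
\begin{align*}
  B_1w_j&=[m-j]y_j+\bm c_1q^{j-m}[j]y_{j-1},\\
  w_j^*B_n&=\bar y_{j-1}^*+(-1)^n\bm c_nq^{j+1-n}\bar y_j^* .
\end{align*}
So $B_1$, $B_n$, and the black $E_l,F_l$ annihilate
\[
  v=\sum_{j=0}^m(-\bm c_1)^{-j}q^{jm-\binom{j+1}2}
    \genfrac{[}{]}{0pt}{}{m}{j}w_j,\qquad
  f=\sum_{j=0}^m((-1)^{n-1}\bm c_n)^jq^{\binom{j+1}2-jn}w_j^*,
\]
and $K_\nu\in\uqb$ acts on both as $q^{m\nu\cdot\omega_1}$. Formula
\eqref{eq-product} is now the $q$-binomial theorem.

In both cases, $J:=v\otimes f\in\End(V)$ commutes with $\uqb$, and
$J':=v'\otimes f'$ commutes with $\uqb'$. These algebras are right coideals, and
$\tr_q:=\tr(K_{-2\rho}\,\cdot\,)$ is $\ad$-invariant. Therefore
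$\phi(y):=\tr_q(J'\ad(y)J)$ is a ZSF. By \eqref{eq-matched} we have
$x(\uqb',\uqb)=x(\uqb,\uqb')=:x$. From
$\phi(K_{h-\rho})=f'(K_{h-\rho}v)f(K_{-h-\rho}v')$ we get
\[
  \Res(\phi)=q^{-mn}(xz,xz^{-1};q^2)_m .
\]
These polynomials form a basis of $k[z+z^{-1}]$ and are combinations of the
$\varphi^i_l$. By comparing leading terms, $\varphi^i_m$ is a monic polynomial of
degree $m$ in $z+z^{-1}$.

Let $H$ be the linear form with $H(\varphi^i_m)=\delta_{m,0}$. For $l\ne m$ the
module $L(l\beta)\otimes L(m\beta)$ has no trivial summand, so
$H(\varphi^i_l\varphi^i_m)=0$. The $\ad$-invariant component of $J$ is the scalar
$\tr_q(J)/\tr_q(1)$, so $H(\Res\phi)=\tr_q(J)\tr_q(J')/\tr_q(1)$. We evaluate
$\tr_q(J)=f(K_{-2\rho}v)$ by \eqref{eq-product}, and use
$\tr_q(1)=q^{-mn}(q^{2n+2};q^2)_m/(q^2;q^2)_m$. This gives
\[
  H\bigl((xz,xz^{-1};q^2)_m\bigr)
  =\frac{\bigl(q^2,\ q^nx(\uqb,\uqb),\ q^nx(\uqb',\uqb');q^2\bigr)_m}
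        {(q^{2n+2};q^2)_m}.
\]
The Askey--Wilson polynomials of base $q^2$ are orthogonal for the form that maps
$(az,az^{-1};q^2)_m$ to $(ab,ac,ad;q^2)_m/(abcd;q^2)_m$ \cite{AW85}. So $H$ is
this form for the parameters
\[
  x,\qquad q^2/x,\qquad q^nx(\uqb,\uqb)/x,\qquad q^nx(\uqb',\uqb')/x,
\]
which are a permutation of \eqref{eq-abcd}. For generic coideal parameters $H$ is
non-degenerate, and hence $\varphi^i_m=p^i_m$. The general case follows because
both sides are Laurent polynomials in these parameters: the left by
\cite[Lemma~3.3]{Le03}, the right because $abcd$ is constant.
\end{proof}

\section{Link with Macdonald}\label{sec-macdonald}
Let $R_0$ be the reduced root system whose basis $\Delta_0$ consists of $\beta_i$
for special $i$ and $2\beta_i$ for all other $i\in I_\circ$. If no node is
special, $\Lambda$ is the weight lattice of $R_0$. Otherwise, by (R3), $R_0$ has
type $\mathsf B_r$ and $\Lambda$ is its root lattice.

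Let $P_\lambda$ ($\lambda\in\Lambda^+$) be the monic symmetric
Macdonald--Koornwinder polynomials for the twisted initial data
$(R_0,\Delta_0,\mathrm t,\Lambda,\Lambda)$ of \cite{Sto20}, with the following
parameters. A node $i$ that is not special carries Macdonald's parameter
$t_i=q^{2\rho\cdot\tilde\alpha_i}$. A special node carries the Koornwinder
parameters \eqref{eq-abcd}. This assignment extends $W_\Sigma$-invariantly, by
(R3) and because $\rho\cdot\tilde\alpha_i$ is determined by root lengths and
multiplicities. In particular, $A_\beta$ is defined for all $\beta\in\Phi$.

Since $abcd=q_\beta^2q^{2\rho\cdot\beta}$, the Weyl vector of these parameters is
$\tilde\rho$. The standard theory (\cite[\S4.4, \S5.3]{Mac03},
\cite[\S9.3]{Sto20}) then gives the following.
\begin{enumerate}
\item[(M1)] Let $\sum_\nu n_\nu e^\nu\in k[\Lambda]^{W_\Sigma}$ have exponents
$\le\eta$. Then there is a difference operator with shifts $\le\eta$ that acts on
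each $P_\lambda$ by $\sum_\nu n_\nu q^{\nu\cdot(\lambda+\rho)}$.
\item[(M2)] Let $O$ be the orbit of short roots of $R_0$. For $\sum_{\nu\in O}e^\nu$
this operator is, up to an additive constant,
\[
  M=\sum_{\nu\in O}\Bigl(\prod_{\beta\in\Phi}\ \prod_{0\le j<m_\beta(\nu)}
  A_\beta(q_\beta^{2j}e^\beta)\Bigr)(T_\nu-1).
\]
\end{enumerate}
Thus $M$ is Koornwinder's operator if there is a special node, and Macdonald's
quasi-minuscule operator otherwise. The operators in (M1) commute and are
triangular for all values of the parameters. Their eigenvalues separate
$\Lambda^+$ since $\lambda+\tilde\rho$ is dominant, so the $P_\lambda$ are well
defined at our values.

\begin{lemma}\label{lem-macdonald-admissible}
The family $(P_\lambda)$ is admissible.
\end{lemma}
\begin{proof}
Conditions (i) and (ii) hold by definition. For (iii), write
\[
  \gamma_\mu(\lambda)=\sum_{\eta\le2\tilde\mu}n_\eta q^{\eta\cdot(\lambda+\rho)},
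  \qquad
  n_\eta:=\sum_{2\tilde\nu=\eta}\dim L(\mu)_\nu\,q^{2\nu\cdot(\rho-\tilde\rho)} .
\]
By (R1) and (R2), $\sum_\eta n_\eta e^\eta$ lies in $k[\Lambda]^{W_\Sigma}$, so
(M1) applies.
\end{proof}

\begin{lemma}\label{lem-macdonald-edge}
Let $\lambda\in\Lambda^+$ and $m:=m_{\beta_i}(\lambda)$. The $i$-th edge of
$P_\lambda$ is $e^{\lambda-m\beta_i}p^i_m$.
\end{lemma}
\begin{proof}
Put $\beta:=\beta_i$, $z:=e^\beta$, and $\eta:=\lambda-m\beta$. Expand the
coefficients of $M$ as power series in the $e^{-\tilde\alpha_j}$, and set all these
variables except $e^{-\tilde\alpha_i}$ to zero. The edge is an eigenfunction of
the resulting operator $\overline M$. It is $r_i$-invariant, so it is a
combination of the functions $e^\eta p^i_l$ ($l\in\N_0$). It suffices to show that
these are eigenfunctions of $\overline M$ with distinct eigenvalues.

In $\overline M$, each factor that belongs to a root other than $\pm\beta$ has
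become a power of $q$, depending only on the orbit and the sign of the root. For
given $\nu\in O$, the product $C_\nu$ of these factors therefore satisfies
$C_{r_i\nu}=C_\nu$. Put $L:=A_\beta(z)T_\beta+A_\beta(z^{-1})T_{-\beta}$. If $i$
is not special, then $L(1)=q^{\rho\cdot\beta}+q^{-\rho\cdot\beta}$ is constant, so
$L$ differs from \eqref{eq-aw} by a constant. Since $\nu$ is a short root of
$R_0$, a set $\{\nu,r_i\nu\}$ with $m_\beta(\nu)\ge0$ contributes to $\overline M$
the product of $C_\nu$ and one of
\[
\begin{cases}
  T_\nu-1&m_\beta(\nu)=0,\\
  L-L(1)&i\text{ special},\ \nu=\beta,\\
  T_{\nu-\beta}L-L(1)&i\text{ not special},\ m_\beta(\nu)=1,\\
  L^2-L(1)^2&i\text{ not special},\ \nu=2\beta .
\end{cases}
\]
Each of these operators has the $e^\eta p^i_l$ as eigenfunctions.

By leading terms, the eigenvalue of $\overline M$ on $e^\eta p^i_l$ is
$\sum_{\nu\in O}q^{\nu\cdot(\eta+l\beta+\rho)}$ plus a constant. For real $q>1$
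this is a strictly convex function of $l$, symmetric about $-m_\beta(\rho)<0$. It
is therefore injective on $\N_0$.
\end{proof}

\begin{theorem}\label{thm-zsf}
Let $(\uq,\uqb)$ and $(\uq,\uqb')$ be QSPs of finite type for the same admissible
pair, with parameters normalised as in \eqref{eq-matched}. For every
$\lambda\in\Lambda^+$ and every elementary ZSF $\phi$ of $L(\lambda)$ there is
$C\in k$ with
\[
  \Res(\phi)=CP_\lambda .
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-levi} and Proposition~\ref{prop-rank1}, $\varphi_\lambda$ is
invariant under every $r_i$. Together with Proposition~\ref{prop-radial}, this
shows that $(\varphi_\lambda)$ is admissible. So is $(P_\lambda)$, by
Lemma~\ref{lem-macdonald-admissible}. The edges of the two families agree by
Lemma~\ref{lem-levi}, Proposition~\ref{prop-rank1}, and
Lemma~\ref{lem-macdonald-edge}. Hence $\varphi_\lambda=P_\lambda$ by
Theorem~\ref{thm-rigidity}.
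\end{proof}

\begin{remark}\label{rem-comparison}
Theorem~\ref{thm-zsf} is \cite[Theorem~7.2]{Sch26}, where our $R_0$ is written
$2R_0$. Three points should be kept in mind when comparing the statements.
\begin{enumerate}
\item[(i)] We do not need the additional conditions on the parameters in
\cite[Definition~2.4]{Sch26}. They imply \eqref{eq-matched} up to signs
$\bm d_i=\pm\bm c_i$. A minus sign requires the rescaling from
Section~\ref{sec-general}: for $\mathsf{AI}_1$ with $\bm s=\bm t=0$ it gives
$\varphi_\beta=z-z^{-1}$. For $\mathsf{FII}$ this dependence was noted in
\cite{Han26}.
\item[(ii)] In terms of a multiplicity function, $t_i=\kappa_{2\tilde\alpha_i}^2$.
This is how $\kappa$ enters the proof in \cite{Sch26}.
\item[(iii)] For $\mathsf{AIV}_n$, the list in \cite[Lemma~6.3]{Sch26} has
$q_\beta^{n+1}$ where \eqref{eq-abcd} has $q_\beta^n$. Section~\ref{sec-rank1}
shows that the exponent is $n$ when $R$ has type $\mathsf A_n$. This agrees with
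$abcd=q_\beta^2q^{2\rho\cdot\beta}=q_\beta^{2n+2}$.
\end{enumerate}
\end{remark}

\end{document}
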